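\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Del}{\mathrm{Del}}

\begin{document}

\title{Zarankiewicz's Problem for Pseudo-discs via Light Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Smorodinsky proved that a $K_{t,t}$-free bipartite intersection graph of two families of $n$ pseudo-discs has $O(t^6n)$ edges. Their proof is based on the construction of small $\epsilon$-$t$-nets.

We give a short proof of this theorem, with the better bound $O(t^3n)$. The only geometric ingredient is the planarity of the associated Delaunay graphs, on which the original proof relies as well. The rest consists of two elementary counts of pairs of vertices that have few common neighbors, and uses neither nets nor VC-dimension. The same proof improves the bound for non-piercing regions from $O(t^8n)$ to $O(t^3n)$.
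\end{abstract}

\section{Introduction}\label{sec:intro}

\medskip\noindent\textbf{Zarankiewicz's problem.}
How many edges can a bipartite graph with $n$ vertices on each side have, if it has no subgraph isomorphic to $K_{t,t}$? The general upper bound, due to K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}, is $O(n^{2-1/t})$ for fixed $t$. For many graphs that arise in geometry the answer is far smaller, and for some it is linear in $n$.

\medskip\noindent\textbf{Intersection graphs of pseudo-discs.}
Closed Jordan regions in the plane form a \emph{family of pseudo-discs} if no two of their boundaries share more than two points. The \emph{bipartite intersection graph} $G_{A,B}$ of two families $A,B$ has sides $A$ and $B$, and joins $a\in A$ to $b\in B$ whenever $a\cap b\neq\emptyset$. When $A$ and $B$ are families of pseudo-discs, nothing is assumed about the way a member of $A$ crosses a member of $B$.

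Chan and Har-Peled~\cite{CH23} proved a bound of $O_t(n\log\log n)$ for incidences between points and $y$-monotone pseudo-discs. The first linear bound was found by Keller and Smorodinsky.

\begin{theorem}[\cite{KS24}]\label{thm:KS}
Let $A,B$ be two families of $n$ pseudo-discs each, and let $t\geq 2$. If $G_{A,B}$ is $K_{t,t}$-free, then it has $O(t^6n)$ edges.
\end{theorem}

The proof in~\cite{KS24} starts from the existence of $\epsilon$-nets of size $O(1/\epsilon)$, a bound on the VC-dimension, and a bound on the number of hyperedges of size at most $t$. From these it builds a small $\epsilon$-$t$-net by a peeling process, and then it recurses on the vertices of high degree.

\medskip\noindent\textbf{Later proofs.}
Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST24} noted that a bound of $t^{O(1)}n$, with a much larger exponent, follows from general theorems on induced subdivisions~\cite{BBCD23,GH23}. In~\cite{HMST25} they obtained the optimal bound $O(tn)$ for $y$-monotone pseudo-discs, by combining a structure theorem on induced $C_4$-free subgraphs with geometric results on bicliques in dense intersection graphs. A short proof was given in~\cite{KS25} for the case where the forbidden graph is $K_{t,2}$.

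\medskip\noindent\textbf{Delaunay graphs.}
Throughout the paper all graphs and families are finite, and $N(v)$ is the neighborhood of a vertex $v$.

\begin{definition}
Let $G$ be a bipartite graph, and let $S$ be a subset of one of its sides. The \emph{Delaunay graph} $\Del(S)$ has vertex set $S$, and a pair $\{x,y\}\subset S$ is an edge if $N(v)\cap S=\{x,y\}$ for some vertex $v$ on the other side. We call $G$ \emph{Delaunay-planar} if $\Del(S)$ is planar for every subset $S$ of either side.
\end{definition}

Deleting vertices from the other side can only delete edges from $\Del(S)$. Hence, induced subgraphs of a Delaunay-planar graph are Delaunay-planar. Our one geometric input is the following theorem of Keszegh, which is also used in~\cite{KS24} and in~\cite{HMST24}.

\begin{theorem}[\cite{Kes20}, Theorem~16 in the arXiv version]\label{thm:Kes}
Let $\mathcal F_1,\mathcal F_2$ be two families of pseudo-discs. Join two members of $\mathcal F_1$ if some member of $\mathcal F_2$ intersects both of them and no other member of $\mathcal F_1$. The resulting graph is planar.
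\end{theorem}

\subsection{Our results}

\medskip\noindent\textbf{Zarankiewicz's problem via light pairs.}
Call a pair of vertices on the same side of a bipartite graph \emph{light} if they have fewer than $t^3$ common neighbors. We use planarity twice. Since a Delaunay graph is never $K_5$, a constant fraction of the pairs in every large neighborhood are light. Since a Delaunay graph has average degree less than $6$, only few neighborhoods can be large, as otherwise a random ordering of the vertices would create too many light Delaunay edges. This yields:

\begin{theorem}\label{thm:abstract}
Let $t\geq 2$, and let $G$ be a $K_{t,t}$-free Delaunay-planar bipartite graph with sides $A,B$. Then $|E(G)|\leq 1000\,t^3(|A|+|B|)$.
\end{theorem}

\medskip\noindent\textbf{A cubic bound for pseudo-discs.}
Together with Theorem~\ref{thm:Kes}, this gives a stronger form of Theorem~\ref{thm:KS}.

\begin{theorem}\label{thm:pd}
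Let $t\geq 2$ and let $A,B$ be two families of pseudo-discs. If $G_{A,B}$ is $K_{t,t}$-free, then it has at most $1000\,t^3(|A|+|B|)$ edges.
\end{theorem}

To our knowledge, $t^6$ was the best dependence on $t$ stated so far for arbitrary pseudo-discs. For $y$-monotone pseudo-discs the bound of~\cite{HMST25} is better than ours. A linear dependence on $t$ cannot be derived from Delaunay-planarity alone (see Appendix~\ref{app:limit}).

\medskip\noindent\textbf{Other families.}
Theorem~\ref{thm:abstract} also gives $O(t^3n)$ edges for two families of non-piercing regions, in place of the bound $O(t^8n)$ of~\cite{KS24}. In addition, it shortens the proof of the bound of~\cite{KS24} for axis-parallel rectangles.

\subsection{Related work}

Our argument draws on several known ideas. Sampling one side of a bipartite graph so that vertices on the other side keep exactly two neighbors goes back to K\"uhn and Osthus~\cite{KO04}. Combining this with a case distinction on codegrees is a familiar way to find induced subdivisions; the closest instance we know is in Hunter, Milojevi\'c, Morawski and Sudakov~\cite[Section~3.2]{HMMS26}. Claim~\ref{cl:basic} below is a variant of~\cite[Claim~2.2]{HMST24}, and is applied there in the same repeated fashion. The abundance of light pairs in a neighborhood has a non-induced counterpart in the work of Conlon and Lee~\cite{CL21} and Janzer~\cite{Jan19}.

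The count in Lemma~\ref{lem:degrees} is a backwards analysis in the style of Clarkson and Shor~\cite{CS89} and Seidel~\cite{Sei93}. The plan of bounding the number of vertices of large degree is taken from~\cite{KS24}, where the lemma is proved with $t^6$ in place of $t^3$ by means of $\epsilon$-$t$-nets. Our contribution is the direct way in which these ideas are combined, and the resulting exponent.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the entire proof of Theorems~\ref{thm:abstract} and~\ref{thm:pd}. Section~\ref{sec:other} deals with non-piercing regions and rectangles. Appendix~\ref{app:limit} gives a lower bound for Delaunay-planar graphs.

\section{From Planar Delaunay Graphs to $K_{t,t}$-free Bipartite Graphs}\label{sec:main}

In this section $G$ is a $K_{t,t}$-free Delaunay-planar bipartite graph with sides $A,B$. Recall that a pair $\{x,y\}\subset A$ is light if $|N(x)\cap N(y)|<t^3$.

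\subsection{Many pairs are light}

\begin{claim}\label{cl:basic}
Let $k$ be a positive integer and let $W\subset B$ satisfy $|W|\geq tk$. Then at most $t-1$ vertices $z\in A$ have $|W\setminus N(z)|<k$.
\end{claim}

\begin{proof}
Any $t$ such vertices would have at least $tk-t(k-1)=t$ common neighbors in $W$.
\end{proof}

\begin{lemma}\label{lem:light}
If $U\subset A$ and $|U|\geq 60t$, then at least a $\frac1{20}$ fraction of the pairs in $U$ are light.
\end{lemma}

\begin{proof}
Draw $x_1,\ldots,x_5$ from $U$ uniformly at random without replacement, and let $S=\{x_1,\ldots,x_5\}$. As $K_5$ is not planar, one of the ten pairs in $S$ is missing from $\Del(S)$. By symmetry,
\begin{equation}\label{eq:K5}
\Pr\big[\{x_1,x_2\}\text{ is not an edge of }\Del(S)\big]\geq \tfrac1{10}.
\end{equation}

Now condition on $x_1,x_2$, and suppose that they do not form a light pair. Put
\[
W_2=N(x_1)\cap N(x_2),\qquad W_i=W_{i-1}\setminus N(x_i)\quad (i=3,4,5),
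\]
so that $|W_2|\geq t^3$. By Claim~\ref{cl:basic}, if $|W_{i-1}|\geq t^{6-i}$, then all but at most $t-1$ of the choices for $x_i$ give $|W_i|\geq t^{5-i}$. Each $x_i$ is drawn from at least $|U|-4$ vertices. Thus, $W_5$ is empty with probability at most
\[
\frac{3(t-1)}{|U|-4}\leq\frac1{20}.
\]
Any $b\in W_5$ satisfies $N(b)\cap S=\{x_1,x_2\}$, and so makes $\{x_1,x_2\}$ an edge of $\Del(S)$. Therefore, the probability in~\eqref{eq:K5} is at most $\Pr[\{x_1,x_2\}\text{ is light}]+\frac1{20}$, and the lemma follows.
\end{proof}

\subsection{Few vertices have large degree}

\begin{lemma}\label{lem:degrees}
Let $d\geq 60t$, and let $B'$ be the set of vertices in $B$ of degree at least $d$. Then $|B'|\leq 960\,t^3|A|/d$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_n$ be a uniformly random ordering of $A$, and write $A_i=\{a_1,\ldots,a_i\}$. For $b\in B'$, let $P_b$ be the pair formed by the first two neighbors of $b$, and let $\tau_b$ be the position of the second one. Call $b$ \emph{good} if $P_b$ is light and $\tau_b\leq 4n/d$. We estimate the expected number of good vertices in two ways.

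\medskip\noindent\textbf{Lower bound.}
Fix $b\in B'$, and let $k\geq d$ be its degree. The pair $P_b$ is uniformly distributed over the pairs in $N(b)$, so by Lemma~\ref{lem:light} it is light with probability at least $\frac1{20}$. The neighbors of $b$ split the other $n-k$ vertices into $k+1$ gaps of equal expected size, whence
\[
\mathbb E[\tau_b]=2+\frac{2(n-k)}{k+1}=\frac{2(n+1)}{k+1}\leq\frac{2n}{k}\leq\frac{2n}{d}.
\]
By Markov's inequality, $\tau_b\leq 4n/d$ with probability at least $\frac12$. The two events are independent, since $P_b$ is determined by the relative order of $N(b)$, and $\tau_b$ by the set of positions that $N(b)$ occupies. Hence, the expected number of good vertices is at least $|B'|/40$.

\medskip\noindent\textbf{Upper bound.}
If $\tau_b=i$, then $N(b)\cap A_i=P_b$, so $P_b$ is an edge of $\Del(A_i)$ incident to $a_i$. A light pair equals $P_b$ for fewer than $t^3$ vertices $b$. So the number of good vertices with $\tau_b=i$ is at most $t^3$ times the degree of $a_i$ in $\Del(A_i)$. Given the set $A_i$, the vertex $a_i$ is a uniformly random vertex of the planar graph $\Del(A_i)$, and so its expected degree is less than $6$. Summing over $i\leq 4n/d$, we find that the expected number of good vertices is at most $24t^3n/d$.

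\medskip
Comparing the two estimates gives $|B'|\leq 960\,t^3n/d$.
\end{proof}

\subsection{$K_{t,t}$-free bipartite intersection graphs of pseudo-discs}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $d=1000t^3$. Suppose that a non-empty induced subgraph of $G$ has minimum degree at least $d$. Name its sides $X,Y$ so that $|X|\leq|Y|$. This subgraph is $K_{t,t}$-free and Delaunay-planar, and both conditions are symmetric in the two sides. Thus, Lemma~\ref{lem:degrees} gives $|Y|\leq 0.96|X|<|Y|$, a contradiction.

Consequently, we can delete the vertices of $G$ one at a time, removing fewer than $d$ edges with each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
Apply Theorem~\ref{thm:Kes} with $(\mathcal F_1,\mathcal F_2)=(S,B)$ for each $S\subset A$, and with $(\mathcal F_1,\mathcal F_2)=(S,A)$ for each $S\subset B$. This shows that $G_{A,B}$ is Delaunay-planar, so Theorem~\ref{thm:abstract} applies.
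\end{proof}

\section{$K_{t,t}$-free Bipartite Intersection Graphs of Other Families}\label{sec:other}

\subsection{Non-piercing regions}

A family of connected regions is \emph{non-piercing} if the difference of any two members is connected. We follow the conventions of Raman and Ray~\cite{RR20} on regions and general position. They proved that for any two such families $\mathcal F_1,\mathcal F_2$, there is a planar graph on $\mathcal F_1$ in which, for each $r\in\mathcal F_2$, the members that intersect $r$ induce a connected subgraph.

If $r$ intersects exactly two members, then these two are adjacent in that planar graph. So the conclusion of Theorem~\ref{thm:Kes} holds for non-piercing families, and the proof of Theorem~\ref{thm:pd} gives:

\begin{corollary}
Let $t\geq2$ and let $A,B$ be two families of non-piercing regions. If $G_{A,B}$ is $K_{t,t}$-free, then it has at most $1000\,t^3(|A|+|B|)$ edges.
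\end{corollary}

\subsection{Axis-parallel rectangles}

The next corollary implies the bound $O(t^6n\frac{\log n}{\log\log n})$ of~\cite{KS24}. It is not new, as the optimal dependence on $t$ appears in~\cite{CKS25}. We keep the case distinction of~\cite{KS24}, and replace the separate argument given there for crossing boundaries by Theorem~\ref{thm:pd}. As in~\cite{KS24}, we use the result of Chan and Har-Peled~\cite[Lemma~4.4]{CH23} that a $K_{t,t}$-free incidence graph of $n$ points and $n$ axis-parallel rectangles has $O(tn\frac{\log n}{\log\log n})$ edges.

\begin{corollary}
Let $t\geq 2$ and let $A,B$ be two families of $n$ axis-parallel rectangles, with no two sides on a common line. If $G_{A,B}$ is $K_{t,t}$-free, then it has $O(tn\frac{\log n}{\log\log n}+t^3n)$ edges.
\end{corollary}

\begin{proof}
If $a\in A$ and $b\in B$ intersect, then either one contains the other, or a horizontal side of one meets a vertical side of the other.

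The incidence graph of $B$ and the lower left corners of the rectangles in $A$ is isomorphic to a subgraph of $G_{A,B}$, so it is $K_{t,t}$-free. Hence, $O(tn\frac{\log n}{\log\log n})$ pairs satisfy $a\subset b$. The same holds for $b\subset a$.

The remaining pairs fall into eight types, according to the two sides that meet. Consider, say, the top sides in $A$ and the left sides in $B$. These are two families of pairwise disjoint segments, and their bipartite intersection graph is again $K_{t,t}$-free. Thickening the segments slightly yields two families of pseudo-discs with the same graph. By Theorem~\ref{thm:pd}, each type accounts for $O(t^3n)$ pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCD23} R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies. On polynomial degree-boundedness. arXiv:2311.03341.

\bibitem{CH23} T.~M. Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. \emph{Proc.\ SODA 2023}. arXiv:2112.14829.

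\bibitem{CKS25} T.~M. Chan, C.~Keller and S.~Smorodinsky. On Zarankiewicz's problem for intersection hypergraphs of geometric objects. arXiv:2412.06490. Preliminary version in \emph{Proc.\ SoCG 2025}.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput.\ Geom.} 4 (1989), 387--421.

\bibitem{CL21} D.~Conlon and J.~Lee. On the extremal number of subdivisions. arXiv:1807.05008.

\bibitem{GH23} A.~Gir\~ao and Z.~Hunter. Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree. arXiv:2310.18452.

\bibitem{HMMS26} Z.~Hunter, A.~Milojevi\'c, P.~Morawski and B.~Sudakov. Nearly tight bounds for induced subdivisions. arXiv:2607.06444.

\bibitem{HMST24} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon. K\H{o}v\'ari-S\'os-Tur\'an theorem for hereditary families. arXiv:2401.10853.

\bibitem{HMST25} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon. $C_4$-free subgraphs of high degree with geometric applications. arXiv:2506.23942.

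\bibitem{Jan19} O.~Janzer. Improved bounds for the extremal number of subdivisions. \emph{Electron.\ J.\ Combin.} 26 (2019).

\bibitem{KS24} C.~Keller and S.~Smorodinsky. Zarankiewicz's problem via $\epsilon$-$t$-nets. \emph{Proc.\ SoCG 2024}, 66:1--66:15. arXiv:2311.13662.

\bibitem{KS25} C.~Keller and S.~Smorodinsky. New sufficient conditions for linear-sized epsilon-nets and $(p,2)$-theorems. arXiv:2507.07269.

\bibitem{Kes20} B.~Keszegh. Coloring intersection hypergraphs of pseudo-disks. \emph{Discrete Comput.\ Geom.} 64 (2020). arXiv:1711.05473.

\bibitem{KST54} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq.\ Math.} 3 (1954), 50--57.

\bibitem{KO04} D.~K\"uhn and D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica} 24 (2004), 287--304.

\bibitem{RR20} R.~Raman and S.~Ray. Constructing planar support for non-piercing regions. \emph{Discrete Comput.\ Geom.} 64 (2020). Preliminary version in \emph{Proc.\ ESA 2018}.

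\bibitem{Sei93} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993, 37--67.

\end{thebibliography}

\appendix

\section{The Dependence on $t$ in Theorem~\ref{thm:abstract}}\label{app:limit}

We show that the exponent $3$ in Theorem~\ref{thm:abstract} cannot be reduced below $4/3$. Take a projective plane of order $q$, with $n=q^2+q+1$ points and $n$ lines, and join each point to the lines that do \emph{not} contain it. The resulting graph is $q^2$-regular.

\medskip\noindent\textbf{The graph is Delaunay-planar.}
By duality, it suffices to consider a set $S$ of points, and we may assume $|S|\geq5$. Two edges $\{x,y\}$ and $\{x,z\}$ of $\Del(S)$ would come from two distinct lines that both contain $S\setminus\{x,y,z\}$. This set has at least two points, so this is impossible. Thus, $\Del(S)$ is a matching.

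\medskip\noindent\textbf{The graph has no large biclique.}
This is a standard second moment computation. Suppose that $t$ lines all avoid a set $X$ of $t$ points. The numbers $f(\ell)=|\ell\cap X|$ satisfy $\sum_\ell f(\ell)=t(q+1)$ and $\sum_\ell f(\ell)^2=t(t+q)$. Their mean $\mu=t(q+1)/n$ exceeds $t/(q+1)$, and $n\mu^2\geq t^2$. Since $f$ vanishes on $t$ lines,
\[
t\mu^2\leq\sum_\ell\big(f(\ell)-\mu\big)^2=t(t+q)-n\mu^2\leq tq,
\]
so $t<(q+1)\sqrt q$. Hence, for $t=\lceil(q+1)\sqrt q\,\rceil$ the graph is $K_{t,t}$-free, and it has $q^2n=\Omega(t^{4/3}n)$ edges.

\end{document}
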